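\documentclass[aps,prd,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Stable Nonsingular Black Holes in Two Dimensional Horava-Lifshitz Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact asymptotically flat black holes in (1+1)-dimensional non-projectable Horava-Lifshitz gravity with a minimally coupled scalar field. They are given by elementary functions, have regular Killing and universal horizons and bounded curvature, and are mode stable under coupled perturbations of gravity and matter. We determine the couplings for which black holes are possible: they exist for some potential if and only if $\eta\neq2\alpha(\lambda-1)$, and for some non-negative potential if and only if $\eta>2\alpha(\lambda-1)$. In the latter range we also solve exactly the collapse of a dust shell, which forms both horizons from regular initial data.
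\end{abstract}
\maketitle

\section{Introduction}

Gravity in 1+1 dimensions is one of the few settings where black holes, their perturbations and their formation can all be followed analytically. Relativistic models have event horizons and dust collapse much like those of general relativity \cite{mann,sikmann}, and dilaton gravity contains asymptotically flat black holes with no curvature singularity \cite{ai}. It is natural to ask how much of this survives without Lorentz invariance.

Horava-Lifshitz (HL) gravity \cite{horava} breaks this invariance through a preferred foliation, and we work with its non-projectable version \cite{bps}. In such a theory a Killing horizon need not stop every signal. The boundary of a black hole is instead the universal horizon, a leaf of the foliation that never reaches infinity \cite{bjs,bs}. In four dimensions its formation has been studied for thin shells in a limit of the theory \cite{sam} and in numerical evolutions \cite{bccs,avb}.

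In 1+1 dimensions the vacuum solutions are known \cite{ej,svw,lsw}, and Eling and Jacobson \cite{ej} observed that they include no asymptotically flat black hole. Bazeia, Brito and Costa \cite{bbc} added a scalar field with a potential, proposed a family of static black holes and discussed the collapse of dust. Test fields on their metrics were studied in \cite{cruz}. The addendum of \cite{bbc} restricts these metrics to a near-horizon approximation, and Li, Bhattacharjee and Wang \cite{lbw} showed that in general they do not solve the field equations. Ref.~\cite{lbw} gives exact stationary solutions for a constant potential, with and without a coupling $\phi R$, and studies the universal horizon of a test khronon field on de Sitter space. To our knowledge, no asymptotically flat black hole of this theory has been found.

Here we construct such black holes in the model of \cite{bbc}, whose couplings are $\lambda>1$, $\eta>0$ and $\alpha>0$. Our results are the following.

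\noindent $(i)$ A stationary asymptotically flat black hole must move with respect to the preferred frame. None exists if $\eta=2\alpha(\lambda-1)$. If $\eta<2\alpha(\lambda-1)$, the potential must be negative at the Killing horizon.

\noindent $(ii)$ These restrictions on the couplings are sharp. Whenever $\eta\ne2\alpha(\lambda-1)$ there are explicit black holes with bounded curvature, a regular Killing horizon, a regular universal horizon of the dynamical foliation, and no growing mode outside the Killing horizon. Whenever $\eta>2\alpha(\lambda-1)$ they can be chosen with a non-negative potential.

\noindent $(iii)$ For $\eta>2\alpha(\lambda-1)$, every reflection-symmetric infalling dust shell with a Minkowski exterior forms a black hole, and the whole process is known in closed form.

The field equations are derived in Sec.~\ref{theory}. Sec.~\ref{bh} contains the conditions for existence and the explicit solutions, Sec.~\ref{stab} their stability, and Sec.~\ref{collapse} the collapse. We close with some remarks in Sec.~\ref{concl}.

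\section{HL Theory in 1+1 Dimensions}
\label{theory}

We write the metric and the orthonormal frame adapted to the foliation as
\be
ds^2=-N^2dt^2+h^2(dx+N^1dt)^2,\qquad u=\frac{\partial_t-N^1\partial_x}{N},\qquad s=\frac{\partial_x}{h},
\ee
and define
\be
K=\frac{\partial_th-\partial_x(hN^1)}{Nh},\qquad a=s(\ln N),\qquad P=u(\phi),\qquad Q=s(\phi).
\ee
The frame satisfies $[u,s]=au-Ks$. With $M_{Pl}=1$ and minimal coupling, the action of \cite{bbc} is
\be\label{action}
S=\int dt\,dx\,Nh\left[\frac{1-\lambda}{2}K^2+\frac{\eta}{2}a^2+\frac12P^2-\alpha Q^2-V(\phi)\right].
\ee
In terms of the lapse $\sqrt{2\alpha}\,N$, this is a constant multiple of the same action with $\alpha\to1/2$, $\eta\to\eta/2\alpha$ and $V\to V/2\alpha$. We therefore set $\alpha=1/2$, so that the light cone is that of the scalar, the only propagating field. We also put
\be
\kappa=\lambda-1>0,\qquad \Delta=\frac\kappa2K^2-\frac\eta2a^2-V.
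\ee
The threshold in the Introduction now reads $\kappa=\eta$. For the choice $\alpha=\eta/2$ made in \cite{bbc} it is $\lambda=2$.

Varying $N$, $N^1$, $h$ and $\phi$ gives, respectively,
\begin{align}
\eta\,s(a)&=\Delta-\rho,\label{E1}\\
\kappa\,s(K)&=j,\label{E2}\\
\kappa\,u(K)&=-\Delta-\Pi,\label{E3}\\
\Box\phi&=V_\phi.\label{E4}
\end{align}
Here $\rho=\Pi=(P^2+Q^2)/2$ and $j=-PQ$ are the energy density, pressure and momentum density of the matter, apart from $V$.

There is a useful consequence. Let ${\cal F}=\eta\,u(a)-j$. Eqs.~(\ref{E3}) and (\ref{E4}) imply
\be
u(\Delta)=-K(\Delta+\rho)-a({\cal F}+j)-V_\phi P,\qquad u(\rho)=-s(j)-2aj-2K\rho-V_\phi P.
\ee
Applying $[u,s]=au-Ks$ to $a$ and using (\ref{E1}), we find $s({\cal F})+2a{\cal F}=0$. Thus $N^2{\cal F}$ depends on $t$ only. It vanishes if the fields approach Minkowski space with constant $u$ and $\phi$ at spatial infinity, and then
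\be\label{E5}
\eta\,u(a)=j.
\ee
The analogous use of boundary conditions in spherical symmetry appears in \cite{bccs}.

\section{Exact Black Holes in HL Theory}
\label{bh}

Consider solutions whose metric, foliation and scalar field are invariant under $\chi=\partial_t$. We choose $x$ so that $Nh=1$ and write $N^1=NW$. Then
\be
ds^2=-N^2dt^2+\left(\frac{dx}{N}+Wdt\right)^2,\qquad \chi=Nu+Ws,\qquad K=-W',\qquad a=N',
\ee
where a prime denotes $d/dx$. With $dt_+=dt+dx/[N(N+W)]$ we have
\be\label{EF}
ds^2=-f\,dt_+^2+2\,dt_+dx,\qquad u=\frac{\partial_{t_+}}{N+W}-W\partial_x,\qquad f=N^2-W^2.
\ee
Both the metric and $u$ are regular wherever $N+W>0$. This includes a Killing horizon, where $N=W>0$, and a universal horizon, where $N=0$ and $W>0$. The latter is a leaf $x={\rm const}$ that $u$ crosses inward, so no signal moving forward in the preferred time can leave it.

Since $P=-W\phi'$ and $Q=N\phi'$, Eq.~(\ref{E2}) gives $\kappa W''=-\phi'^2W$. Then (\ref{E3}) gives $2\Delta=-f\phi'^2$, and (\ref{E1}) fixes $N''$. The system is therefore
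\be\label{lin}
\eta N''=-\phi'^2N,\qquad \kappa W''=-\phi'^2W,
\ee
\be\label{con}
2V=\kappa W'^2-\eta N'^2+f\phi'^2.
\ee
The scalar equation $(f\phi')'=V_\phi$ follows by differentiating (\ref{con}) wherever $\phi'\neq0$. So, for a monotonic profile $\phi(x)$, the geometry follows from two linear equations, and (\ref{con}) gives the potential as a function of $\phi$. Obtaining the potential from the solution is a familiar device \cite{bl}, also used in \cite{bbc}.

The ansatz of \cite{bbc} is $W=0$ and $\phi=\sqrt\eta\ln N$. It gives $(N^2)''=0$ and $V=0$, a flat metric with $\phi$ divergent at the horizon, in agreement with \cite{lbw}. A shift cannot rescue the metrics of \cite{bbc} with a pole in $f$ either. Near the pole $|N|$ or $|W|$ would be positive, unbounded and, by (\ref{lin}), concave, which is impossible on a finite interval.

\subsection{Conditions for existence}

We call a solution an asymptotically flat black hole if it is smooth for $x\ge x_H$, with $N>0$ and $f>0$ for $x>x_H$, and
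\be\label{def}
N(x_H)=W(x_H)>0,\qquad N\to1,\quad W\to W_\infty,\quad |W_\infty|<1\quad\text{as }x\to\infty.
\ee
The number $W_\infty$ is the velocity of the black hole in the preferred frame. We need not allow $N=W=0$ at $x_H$, because a Killing vector acts as a boost at its zeros and cannot preserve $u$ there. Up to the time reversal $W\to-W$, an asymptotically flat solution with a regular universal horizon satisfies (\ref{def}), since $f<0$ on that horizon.

By (\ref{lin}), $N$ is concave on $[x_H,\infty)$. Being bounded, it has $N'\geq0$ and $N'\to0$, so that $0<N\le1$ and
\be
\eta\,[1-N(x)]=\int_x^\infty(y-x)\,\phi'(y)^2N(y)\,dy.
\ee
Hence $\int^\infty x\phi'^2dx$ converges. Under this condition the equation for $W$ has one solution $Y$ with $Y\to1$, $Y'\to0$, and an independent one that grows like $x$. It follows that $W=W_\infty Y$. This has three consequences.

\noindent $(a)$ $W_\infty\neq0$. Otherwise $W$ vanishes identically, contrary to (\ref{def}).

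\noindent $(b)$ $\kappa\neq\eta$. Otherwise $Y=N$, and $f=(1-W_\infty^2)N^2$ does not vanish at $x_H$.

\noindent $(c)$ If $\kappa>\eta$, then $V<0$ at $x_H$. To see this, let $r_1=\eta N'/N$ and $r_2=\kappa Y'/Y$ on the largest interval extending to infinity where $Y>0$. There $r_2\geq0$ by concavity, and
\be
r_1'=-\phi'^2-\frac{r_1^2}{\eta},\qquad r_2'=-\phi'^2-\frac{r_2^2}{\kappa}.
\ee
Therefore
\be
\left[NY^{\kappa/\eta}(r_1-r_2)\right]'=NY^{\kappa/\eta}\left(\frac1\kappa-\frac1\eta\right)r_2^2\le0.
\ee
The bracket on the left vanishes at infinity, so $0\le r_2\le r_1$. Since $r_1$ is bounded on $[x_H,\infty)$, $Y$ cannot reach zero, and the inequality holds down to $x_H$. Also $r_1(x_H)>0$, for otherwise $N$, $\phi$ and $W$ would all be constant. At $x_H$, Eq.~(\ref{con}) now gives
\be
2V=N^2\left(\frac{r_2^2}{\kappa}-\frac{r_1^2}{\eta}\right)\le N^2r_1^2\left(\frac1\kappa-\frac1\eta\right)<0.
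\ee
This proves $(i)$. Statement $(c)$ is a counterpart of the no-hair theorem for non-negative potentials in general relativity \cite{bek}. We shall see that it fails for every $\kappa<\eta$.

\subsection{A family of nonsingular black holes}

Let $\kappa\neq\eta$ and choose constants $L>0$, $0<v<1$ and $A>0$ with $A^2<3\min(\kappa,\eta)$. Define
\be
p=\sqrt{1+A^2/\eta},\qquad q=\sqrt{1+A^2/\kappa},
\ee
so that $1<p,q<2$ and $p\ne q$. We parametrize the real line by $x=L\cot\sigma$, with $0<\sigma<\pi$, and set
\be
S_\nu=\frac{\sin\nu\sigma}{\nu},\qquad Z_\nu=S_\nu\cos\sigma-\cos\nu\sigma\,\sin\sigma,\qquad y_\nu=\frac{S_\nu}{\sin\sigma}.
\ee
Direct differentiation gives $Ly_\nu'=Z_\nu$ and $L^2y_\nu''=-(\nu^2-1)\sin^4\!\sigma\;y_\nu$. For $\phi=A\sigma$ we have $L\phi'=-A\sin^2\sigma$. Hence
\be\label{sol}
\phi=A\sigma,\qquad N=\frac{\sin p\sigma}{p\sin\sigma},\qquad W={\rm sgn}(p-q)\;v\,\frac{\sin q\sigma}{q\sin\sigma}
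\ee
is an exact solution for the potential
\be\label{pot}
V(\phi)=\frac1{2L^2}\left[\kappa v^2Z_q^2-\eta Z_p^2+A^2\sin^2\!\sigma\,\big(S_p^2-v^2S_q^2\big)\right]_{\sigma=\phi/A}.
\ee
This is an even entire function, with $V\simeq(1-v^2)\phi^4/(2A^2L^2)$ near $\phi=0$. As $x\to+\infty$ we have $\phi\to0$, $N\to1$ and $|W|\to v$, so the solution is asymptotically flat.

To locate the horizons we use the Wronskian
\be\label{wr}
S_p\frac{dS_q}{d\sigma}-S_q\frac{dS_p}{d\sigma}=(p^2-q^2)\int_0^\sigma S_pS_q\,d\sigma.
\ee
The integral is positive for $0<\sigma\le\pi/p$. For $p>q$ this is clear. For $p<q$ the integrand changes sign once, from positive to negative, and at $\sigma=\pi/p$ the integral equals $S_q(\pi/p)/(p^2-q^2)>0$. Consequently $W/N$ increases with $\sigma$, with nonzero derivative, from $\pm v$ to $+\infty$ on $(0,\pi/p)$. Thus $N+W>0$ for $\sigma\leq\pi/p$, and $N=W$ at exactly one point $\sigma_H<\pi/p$. This point is a nondegenerate Killing horizon. Behind it lies a regular universal horizon at
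\be
x_U=L\cot(\pi/p).
\ee
At the Killing horizon $f'/2=WN'-NW'$. Normalizing $\chi$ at infinity and using (\ref{wr}), we obtain its Hawking temperature
\be
T_H=\frac{f'(x_H)}{4\pi\sqrt{1-v^2}}=\frac{v\,|p^2-q^2|}{2\pi L\sqrt{1-v^2}}\int_0^{\sigma_H}S_pS_q\,d\sigma.
\ee

The scalar curvature is
\be
R=-f''=2(W'^2-N'^2)+2\phi'^2\left(\frac{N^2}{\eta}-\frac{W^2}{\kappa}\right).
\ee
It is bounded on the whole real line, as are $K$, $a$ and $\phi$. Since $|f|\le{\rm const}\,(L^2+x^2)$, no geodesic reaches $x=\pm\infty$ at finite affine parameter. The functions $N$ and $W$ have no common zero, so any inner horizon $N+W=0$ is regular in the retarded version of (\ref{EF}). As for any stationary black hole with a preferred frame, the bifurcation point is not part of the solution.

\subsection{Black holes with non-negative potential}
\label{positive}

Now let $\mu=\kappa/\eta<1$, and fix $v$ with $\mu<v^2<1$. We show that $V>0$ for $0<\phi\le\pi A$ when $\epsilon=A^2/\kappa$ is small enough. We set $L=1$. Below, $O(\epsilon)$ is uniform in $x$, with constants that depend only on $\mu$ and $v$.

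We have $q^2-1=\epsilon$ and $p^2-1=\mu\epsilon$. Differentiating with respect to $\sigma$, one checks that
\be\label{ints}
y_\nu'=(\nu^2-1)\int_0^\sigma S_\nu\sin\sigma\,d\sigma,\qquad y_\nu-xy_\nu'=1-(\nu^2-1)\int_0^\sigma S_\nu\cos\sigma\,d\sigma.
\ee
Let $I=\int_0^\sigma\sin^2\sigma\,d\sigma$ and $z=-\epsilon xI$. Because $S_\nu=\sin\sigma+O(\epsilon)\sigma^3$ and $I\geq{\rm const}\,\sigma^3$ on $[0,\pi]$, Eq.~(\ref{ints}) gives
\be\label{est}
\begin{aligned}
N'&=\mu\epsilon I\,[1+O(\epsilon)],&\qquad N&=1-\mu z+O(\epsilon)(1+|z|),\\
y_q'&=\epsilon I\,[1+O(\epsilon)],& y_q&=1-z+O(\epsilon)(1+|z|).
\end{aligned}
\ee
For $x\ge0$ the product $xI$ is bounded, so $z=O(\epsilon)$. For $x\le0$ we have $z\ge0$ and $\pi/4\le I\le\pi/2$. With $W=-vy_q$, Eq.~(\ref{con}) becomes
\be\label{Vest}
\frac{2V}{A^2}=\epsilon I^2\left[v^2-\mu+O(\epsilon)\right]+\frac{f}{(1+x^2)^2}.
\ee
This is positive wherever $f\ge0$. By (\ref{est}), $f<0$ is possible only where $z$ exceeds a fixed positive constant. There $|x|\ge{\rm const}/\epsilon$ and $|f|\le{\rm const}\,\epsilon^2x^2$. The last term in (\ref{Vest}) is then $O(\epsilon^4)$, while the first is at least a positive multiple of $\epsilon$. This proves the claim, including the limit $x\to-\infty$. Since $V$ is even, it can be changed outside $|\phi|\le\pi A$ to be smooth and non-negative everywhere, without affecting the solution.

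Moreover,
\be
N+W=1-v+(v-\mu)z+O(\epsilon)(1+|z|)>0,
\ee
so the single chart (\ref{EF}) covers all $x$. As $x\to-\infty$, $R$ tends to $\frac12\pi^2\epsilon^2[v^2-\mu^2+O(\epsilon)]>0$. These black holes thus connect Minkowski space to a de Sitter core.

\section{Linear Stability}
\label{stab}

\subsection{Master equation}

We now perturb the lapse, the shift, the spatial metric and the scalar field together, preserving asymptotic flatness. Introduce
\be
D_\pm=u\pm s,\qquad J_\pm=D_\pm\phi,\qquad X_\pm=\kappa K\pm\eta a.
\ee
The wave operator is $\Box=-(D_\mp+K\mp a)D_\pm$ for either sign, and Eqs.~(\ref{E1})--(\ref{E4}) and (\ref{E5}) become
\be\label{null}
D_\pm X_\pm=-J_\pm^2,\qquad D_\mp X_\pm=-2\Delta,\qquad (D_\mp+K\mp a)J_\pm=-V_\phi.
\ee
Take any stationary background with $\phi'\neq0$ and let $\ell_\pm=D_\pm x=\pm N-W$. On the background,
\be
\ell_+\ell_-=-f,\qquad J_\pm=\ell_\pm\phi',\qquad K\pm a=\ell_\pm',\qquad X_\pm'=-J_\pm\phi'.
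\ee

A transformation $x\to x+\xi(t,x)$ sets $\delta\phi=0$. In this gauge $D_\pm x=J_\pm/\phi'$ also in the perturbed solution. The variation of $D_\pm$ acting on a background function $F(x)$ is therefore $F'\delta J_\pm/\phi'$. The first two equations in (\ref{null}) linearize to
\be\label{pert}
D_\pm\delta X_\pm=-J_\pm\delta J_\pm,\qquad D_\mp\delta X_\pm=J_\pm\delta J_\mp-2\delta\Delta,
\ee
with $2\delta\Delta=\ell_-'\delta X_++\ell_+'\delta X_-$. It follows that
\be
D_+(\ell_-\delta X_++\ell_+\delta X_-)=2\ell_+\delta\Delta-\ell_-J_+\delta J_++\ell_+(J_-\delta J_+-2\delta\Delta)=0,
\ee
and likewise for $D_-$. So $\ell_-\delta X_++\ell_+\delta X_-$ is constant, and it vanishes because $\delta K$ and $\delta a$ vanish at infinity. We can then write $\delta X_\pm=\pm J_\pm\zeta$ for a single function $\zeta$. Using the first equation in (\ref{pert}),
\be\label{recon}
\delta K=\frac{N\phi'}{\kappa}\zeta,\qquad \delta a=-\frac{W\phi'}{\eta}\zeta,\qquad \delta J_\pm=\mp(D_\pm+n_\pm)\zeta,
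\ee
where $n_\pm=J_\pm'/\phi'=\ell_\pm'+\psi\ell_\pm$ and $\psi=\phi''/\phi'$. The quantities (\ref{recon}) determine $\delta h$, $\delta(N^1/N)$ and $\partial_x\delta\ln N$. Thus $\zeta$ determines the whole perturbation, up to a reparametrization of $t$.

The last equation in (\ref{null}), with the upper sign, linearizes to
\be
(D_-+\ell_-')\,\delta J_++n_+\delta J_-+J_+\,\delta(K-a)=0.
\ee
On substituting (\ref{recon}) the terms $n_+D_-\zeta$ cancel, and we are left with
\be
\Box\zeta=\ell_-(n_+'-\psi n_+)\,\zeta-\phi'^2(N-W)\left(\frac N\kappa+\frac W\eta\right)\zeta.
\ee
Here $n_+'-\psi n_+=\ell_+''+\ell_+(\psi'-\psi^2)$, and $\ell_+''=-\phi'^2(N/\eta-W/\kappa)$ by (\ref{lin}). We arrive at
\be\label{master}
\Box\zeta=U\zeta,\qquad U=f\phi'\left(\frac1{\phi'}\right)''+\left(\frac1\eta-\frac1\kappa\right)\phi'^2\,(N^2+W^2).
\ee
The coupled perturbations therefore reduce to one Klein-Gordon equation, whose coefficients are regular at both horizons.

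\subsection{Absence of growing modes}

For the solutions (\ref{sol}), with $L=1$,
\be\label{U}
U=\frac{2f}{1+x^2}+(p^2-q^2)\,\frac{N^2+W^2}{(1+x^2)^2}.
\ee
Outside the Killing horizon let $dx_*=dx/f$ and $t_*=t_+-x_*$. Then (\ref{master}) reads $\partial_{t_*}^2\zeta=-H\zeta$, with $H=-\partial_{x_*}^2+fU$. The function $fU$ is bounded and integrable in $x_*$, so $H$ is self-adjoint on $L^2(dx_*)$. Its quadratic form is
\be\label{form}
{\cal Q}[\zeta]=\int_{x_H}^\infty\left(f\zeta'^2+U\zeta^2\right)dx.
\ee
A mode proportional to $e^{\gamma t_*}$, with ${\rm Re}\,\gamma>0$, behaves as a combination of $e^{\pm\gamma x_*}$ at each end. Regularity at the future horizon and asymptotic flatness select the decaying behavior at both ends. The mode would then be an eigenfunction of $H$ with eigenvalue $-\gamma^2$, which is impossible if $H\ge0$. It is thus enough to show that ${\cal Q}\geq0$ on compactly supported functions.

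For $\kappa>\eta$ we have $p>q$, so $U>0$ outside the horizon. All these black holes are mode stable.

For $\kappa<\eta$ we take the solutions of Sec.~\ref{positive}. Now $U$ is negative close to the horizon, so we use the standard substitution of a positive trial function, here $\zeta_0=\sqrt{1+x^2}$. An integration by parts gives
\be
{\cal Q}[\zeta]=\int_{x_H}^\infty\left\{f\zeta_0^2\left[\left(\frac{\zeta}{\zeta_0}\right)'\right]^2+\frac{{\cal M}\,\zeta^2}{(1+x^2)^2}\right\}dx,
\ee
where
\be
{\cal M}=(1+x^2)(2f-xf')-f-(1-\mu)\,\epsilon\,(N^2+W^2).
\ee
By (\ref{ints}) and (\ref{est}),
\be
\begin{aligned}
f-\tfrac12xf'&=N(N-xN')-v^2y_q(y_q-xy_q')\\
&=1-v^2+(v^2-\mu)z+O(\epsilon)(1+|z|)\;\ge\;1-v^2-O(\epsilon).
\end{aligned}
\ee
Outside the horizon $|W|\le N\le1$, so that $f\le1$ and the last term of ${\cal M}$ is $O(\epsilon)$. Where $x^2\ge1/(1-v^2)$, this gives ${\cal M}\ge1-O(\epsilon)$. Where $x^2\le1/(1-v^2)$, we have $z=O(\epsilon)$ and $f=1-v^2+O(\epsilon)$, so ${\cal M}\ge1-v^2-O(\epsilon)$. Hence ${\cal M}>0$ for small $\epsilon$.

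In both cases the conserved energy of $\zeta$ is positive and there is no growing mode. This completes the proof of $(ii)$.

\section{Collapse of a Dust Shell}
\label{collapse}

The collapse in \cite{bbc} joins a homogeneous ball of dust to a static exterior. This is not compatible with the field equations. Inside such a ball $a=0$, so (\ref{E1}) gives $\Delta=\rho>0$. The function $\Delta$ is continuous at the surface, whereas (\ref{con}) gives $\Delta=0$ in any stationary vacuum.

We consider instead a reflection-symmetric thin shell, which in one spatial dimension consists of two particles of mass $m$. Outside each of them the spacetime is Minkowski. Between them we allow a constant vacuum energy $V_0\ge0$. The case $V_0=0$ is pure dust, and $V_0>0$ describes thin walls around a false vacuum, as in \cite{bgg}.

\subsection{Interior solution}

Let $k=\kappa K$ and $b=\eta a$. Between the particles,
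\be\label{vac}
u(k)=-\Delta,\qquad s(k)=0,\qquad s(b)=\Delta,\qquad u(b)=0,\qquad \Delta=\frac{k^2}{2\kappa}-\frac{b^2}{2\eta}-V_0.
\ee
The fourth equation is (\ref{E5}), and we shall confirm that it follows from the matching. Where $\Delta\ne0$ we can use $k$ and $b$ as coordinates. Then $u=-\Delta\,\partial_k$, $s=\Delta\,\partial_b$ and
\be\label{int}
ds^2=\frac{-dk^2+db^2}{\Delta^2}.
\ee
This is the non-stationary vacuum solution of \cite{ej}, with a vacuum energy included as in \cite{lsw}. Its leaves are the lines $k={\rm const}$, and for $\Delta>0$ the coordinate $k$ decreases toward the future.

\subsection{Exterior solution and motion of the shell}

To the right of the shell we take $ds^2=-dT^2+dX^2$ and $u=\partial_T$, and to the left its mirror image. The right particle moves inward with rapidity $\theta$, so that $d/d\tau=\cosh\theta\,u-\sinh\theta\,s$ along its worldline. It has
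\be
(\rho,\,j,\,\Pi)=m\left(\cosh^2\theta,\,-\cosh\theta\sinh\theta,\,\sinh^2\theta\right)\delta(n),
\ee
where $n$ is the proper distance from the worldline, with $s(n)=\cosh\theta$ and $u(n)=\sinh\theta$. As usual for a thin shell \cite{israel}, the metric is continuous, and so is $u$. Matching the delta functions in (\ref{E1})--(\ref{E3}), with $K=a=0$ outside, we find on the inner side
\be\label{junc}
k=m\sinh\theta,\qquad b=m\cosh\theta.
\ee
At the left particle $b$ has the opposite sign. The value of $\Delta$ at the shell is
\be\label{Ds}
\Delta_s=\frac{m^2}{2}\left(\frac{\sinh^2\theta}{\kappa}-\frac{\cosh^2\theta}{\eta}\right)-V_0.
\ee

Along a leaf $s(\Delta)=-a\Delta$, so $\Delta$ has a fixed sign. Since $b$ must increase from $-m\cosh\theta$ to $m\cosh\theta$, this sign is positive. By (\ref{Ds}), this requires $\kappa<\eta$ and $|\theta|>\theta_0$, where
\be
\tanh^2\theta_0=\frac{1/\eta+2V_0/m^2}{1/\kappa+2V_0/m^2}.
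\ee
Conversely, each such $\theta$ gives initial data of finite width $\int db/\Delta$. So symmetric shells exist exactly for the couplings that allow black holes with $V\geq0$. We take the infalling case $\theta>\theta_0$.

The first two equations in (\ref{vac}) give $dk/d\tau=-\Delta_s\cosh\theta$. With (\ref{junc}), this is the equation of motion
\be\label{eom}
m\frac{d\theta}{d\tau}=-\Delta_s.
\ee
It implies $db/d\tau=-\Delta_s\sinh\theta$. Comparing with $db/d\tau=\cosh\theta\,u(b)-\Delta_s\sinh\theta$, we get $u(b)=0$ at the shell. As $N^2{\cal F}$ depends only on $t$, we have $u(b)=0$ throughout the interior. Eq.~(\ref{eom}) is also the usual force law: $m$ times the mean of the outward accelerations on the two sides equals the pressure difference $-V_0$.

In terms of the speed, (\ref{eom}) is a Riccati equation with constant coefficients. Its solution is
\be\label{traj}
\tanh\theta=\tanh\theta_0\,\coth\frac{\Gamma\tau}{2},\qquad \Gamma=m\sqrt{\left(\frac1\kappa+\frac{2V_0}{m^2}\right)\left(\frac1\eta+\frac{2V_0}{m^2}\right)}.
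\ee
We start at any $\tau>0$ for which the right-hand side of the first equation is less than one. The shell slows down to the terminal speed $\tanh\theta_0$, which it approaches after an infinite time. Its exterior trajectory follows from $dT/d\tau=\cosh\theta$ and $dX/d\tau=-\sinh\theta$. Although the shell falls inward as seen from outside, $K>0$ and the interior expands.

\subsection{Formation of the horizons}

The shell occupies the curves $|b|=\sqrt{m^2+k^2}$ with $k>k_0=m\sinh\theta_0$. Every leaf with $k>k_0$ crosses it and extends to both infinities, and these leaves cover the whole exterior. The leaf $k=k_0$ never meets the shell. Yet $\Delta>0$ on this leaf for $|b|<m\cosh\theta_0$, so the metric (\ref{int}) is analytic there, and the center reaches it in finite proper time. No signal moving forward in the preferred time can pass from $k\le k_0$ to the exterior. The leaf $k=k_0$ is therefore a regular universal horizon. In terms of the exterior time $T$, the interior lapse is $N=\Delta_s/\Delta$, and at the center it decays as $e^{-\Gamma\tau}$.

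For light, note that $k+|b|$ cannot increase along a future-directed causal curve, while on the shell $k+|b|=me^\theta>me^{\theta_0}$. Conversely, from any interior point with $k+|b|>me^{\theta_0}$ an outgoing ray reaches the shell and escapes. The event horizon is thus
\be
k+|b|=me^{\theta_0}.
\ee
It is born at the center at $k=me^{\theta_0}$. An initial leaf with $\sinh\theta>e^{\theta_0}$ is regular and lies entirely outside both horizons.

The interior curvature is
\be
R=2\left[u(K)+K^2-s(a)-a^2\right]=2(K^2-a^2)-2\left(\frac1\kappa+\frac1\eta\right)\Delta.
\ee
It stays bounded to the future of the initial leaf, also in the analytic continuation to $k<k_0$. That continuation ends on the curve $\Delta=0$, which the preferred observers reach only after an infinite proper time.

Finally, $\Delta_s\to0$ and $s(\Delta)=-a\Delta$ imply that $\Delta\to0$ uniformly at any bounded distance from the shell. There $K\to K_0=k_0/\kappa$ and $a\to a_0=(m/\eta)\cosh\theta_0$. Each side therefore settles down to the stationary black hole with $N=1$ and $W=-\tanh\theta_0$ for $x>0$, and
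\be
N=1+a_0x,\qquad W=-\tanh\theta_0-K_0x\qquad\text{for }x<0.
\ee
For $x<0$ the combination $WN'-NW'$ is the constant $K_0-a_0\tanh\theta_0$. Normalizing $\chi$ at infinity, we find the surface gravity $K_0\cosh\theta_0-a_0\sinh\theta_0=\Gamma$. It coincides with the relaxation rate in (\ref{traj}). For pure dust the terminal speed and the temperature are
\be
\tanh\theta_0=\sqrt{\frac{\lambda-1}{\eta}},\qquad T_H=\frac{\Gamma}{2\pi}=\frac{m}{2\pi\sqrt{\eta(\lambda-1)}}.
\ee
This establishes $(iii)$.

\section{Conclusions}
\label{concl}

Two-dimensional non-projectable HL gravity with a scalar field has exact asymptotically flat black holes, provided they are allowed to move in the preferred frame. They then depend on both $\lambda$ and $\eta$, and the sign of $\eta-2\alpha(\lambda-1)$ decides their nature. When it is negative they need a negative potential, and when it vanishes they do not exist. When it is positive they can be supported by a non-negative potential, and thin-shell black holes form from dust. On both sides of the threshold we found solutions that are free of curvature singularities and mode stable.

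Some questions remain open. The potential (\ref{pot}) is constructed together with the solution and contains the speed $v$ as a parameter, and we have not classified the potentials that admit a black hole. The stability result is linear and concerns the region outside the Killing horizon. Since the master equation (\ref{master}) holds for any monotonic scalar profile, it can also be used for other potentials and for the interior.

\end{document}
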